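\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\title[Negative-energy grow-up for Langmuir waves]
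{Grow-up for negative-energy solutions of the Zakharov system for
Langmuir waves in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global solutions with negative energy for the planar
Zakharov system with a curl-free Langmuir field. They concentrate at two
points at an exponential rate. Thus the grow-up alternative in Merle's
dichotomy, which is excluded for radial data, does occur. The result is
unconditional for the isotropic system that couples the Langmuir field
to a scalar wave, and for the Langmuir field alone when its dispersion
is strongly anisotropic. For the isotropic Langmuir field alone, it holds
if a ground state has nonzero dipole moment. The negative energy is
stored in the attraction of two dipoles, which does not depend on their
size, while their growing inertia keeps them apart.
\end{abstract}
\maketitle

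\section{Introduction}

In the equations of Zakharov \cite{Zakharov}, the envelope of a Langmuir
wave is a curl-free vector field. We consider such a field
$u:\R^2\to\C^2$ together with a scalar wave $\psi$, polarized normally to
the plane:
\begin{equation}\label{eq:Z}
 \begin{cases}
 i\partial_t\psi+\Delta_a\psi=n\psi,\\
 i\partial_t u+\Delta_a u=\Pi(nu),\\
 \partial_t n=-\diver v,\qquad
 \partial_t v=-c_0^2\nabla(n+|\psi|^2+|u|^2).
 \end{cases}
\end{equation}
Here $\Pi=\nabla\Delta^{-1}\diver$, the density $n$ is real, $v$ is a real
gradient field, and $\Delta_a=a\partial_1^2+a^{-1}\partial_2^2$ with $a\ge1$.
The isotropic case $a=1$ contains both classical models. Setting $u=0$
gives the scalar Zakharov system. Setting $\psi=0$ and $u=\nabla\varphi$
gives Zakharov's electrostatic equation
$\Delta(i\partial_t\varphi+\Delta\varphi)=\diver(n\nabla\varphi)$.

Write $U=(\psi,u)$ and
$|\nabla U|_a^2=a|\partial_1U|^2+a^{-1}|\partial_2U|^2$, and let $\cX$ be
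the space of $U\in H^1$ with $\Pi u=u$. The masses $\norm\psi_2^2$,
$\norm u_2^2$ and the energy
\begin{equation}\label{eq:energy}
 E=W(U)+\tfrac12\norm{N}_2^2+\tfrac1{2c_0^2}\norm v_2^2
\end{equation}
are conserved, where
\[
 W(U)=\int|\nabla U|_a^2-\tfrac12\int|U|^4,\qquad N=n+|U|^2 .
\]

We work in $\cX\times L^2\times L^2$, with the local theory of
\cite{BC,GTV}; see \cite{Tz} for vector fields. It gives a solution, unique
and bounded in a Bourgain space, on an interval depending only on the norm
of the data. It also gives continuous dependence and persistence of
regularity. This theory applies to \eqref{eq:Z} because $\Pi$ is a bounded
Fourier multiplier, and because the bilinear estimates of \cite{GTV} use
only the Schr\"odinger Strichartz estimates and the fact that the wave
symbol is $O(|\xi|)$.

For the scalar system, Merle \cite{Merle} showed that a radial solution
with $E<0$ blows up in finite time or \emph{grows up}: it is global and its
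norm tends to infinity. Liu \cite{Liu} recently excluded grow-up in this
class. His proof also covers \eqref{eq:Z} with $a=1$, radial $\psi,n,v$ and
$u=f(r)e_r$, since then $\Pi(nu)=nu$ and his radial estimate can be applied
to $|U|$. Cher, Czubak, and Sulem \cite[Rem.~2.2]{CCS} list nonradial data
and vector fields as the remaining open cases. They record the belief,
based on simulations, that negative energy forces finite-time blow-up for
general data. For the scalar cubic Schr\"odinger equation this is now known
without symmetry \cite{NLS}. We show that it fails for \eqref{eq:Z}.

\begin{theorem}\label{thm:main}
Let $c_0>0$ and $E_0<0$, and let $a=1$ or $a$ be sufficiently large. There
are $x_0\ne0$, $M>0$, $C>0$ and a solution of \eqref{eq:Z} in
$C([0,\infty);\cX\times L^2\times L^2)$ with $E\le E_0$ such that
\begin{equation}\label{eq:growth}
 C^{-1}e^{t/C}\le\norm{\nabla U(t)}_2\le Ce^{Ct},\qquad
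 |U(t)|^2\rightharpoonup M(\delta_{x_0}+\delta_{-x_0})\quad(t\to\infty).
\end{equation}
If $a=1$, then $\norm u_2$ can be taken arbitrarily small. If $a$ is
sufficiently large, then one can take $\psi=0$.
\end{theorem}

Both cases follow from one criterion. Call a pair $m=(m_1,m_2)$, with
$m_1\ge0$ and $m_2>0$, \emph{admissible} if $W(U)\ge0$ whenever $U\in\cX$,
$\norm\psi_2^2\le m_1$ and $\norm u_2^2\le m_2$. A \emph{ground state} is a
zero of $W$ whose masses are exactly $m$. Its \emph{dipole moment} is
\[
 p=\int|U|^2u\in\C^2 .
\]

\begin{theorem}\label{thm:dipole}
Let $a\ge1$, and let $m$ be an admissible pair that has a ground state with
$p\ne0$. For all $c_0>0$ and $E_0<0$ there is a global forward solution of
\eqref{eq:Z} with masses $2m_1,2m_2$ and energy $E\le E_0$ that satisfies
\eqref{eq:growth} with $M=m_1+m_2$.
\end{theorem}

\begin{remark}
For $a=1$ and $m_1=0$, the hypothesis says that some optimizer of the
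Gagliardo--Nirenberg inequality for curl-free fields has
$\int|u|^2u\ne0$. Such ground states were studied by Colin and Weinstein
\cite{CW}, and simulated cavitons are dipoles \cite{Robinson}. We have not
proved this nonvanishing, so for the isotropic equation with $\psi=0$ our
result is conditional. We also do not settle the nonradial problem for the
scalar system, or in dimension three. The mechanism needs the long-range
field of $u$, although Theorem~\ref{thm:main} shows that an arbitrarily
small amount of it is enough.
\end{remark}

Solving backward from concentrated data and passing to a limit goes back to
Merle \cite{Merle90}. Its use at the minimal mass follows Rapha\"el and
Szeftel \cite{RS}, and the topological choice of the data follows
\cite{CMM}. Martel and Rapha\"el \cite{MR} constructed symmetric interacting
bubbles that grow up for the cubic Schr\"odinger equation, with an
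exponentially small interaction. Glangetas and Merle \cite{GM2} used a
bound on $v$ to exclude finite-time blow-up at the minimal mass. Our
argument does not require the ground states to be unique or nondegenerate.

\subsection{Outline of the proof}

\paragraph{\textbf{A scale-invariant attraction.}}
A ground state of size $\lambda$ has $W=0$ and a field of size
$\lambda|x|^{-2}$ at distance $|x|$. Two of them at $\pm x_0$ have an
interaction energy $I$ of order $|x_0|^{-2}$, independent of $\lambda$, and
$I<0$ when the dipoles are parallel and side by side. If both contract at
the rate $\omega=-\lambda'/\lambda$, then formally
\[
 E=I+G\omega^2,
\]
with $G>0$ also independent of $\lambda$. For small $\omega$ this is
negative. The attraction makes the momentum of each bubble grow linearly.
Its inertia is of order $\lambda^{-2}$, so the bubbles never meet.

\paragraph{\textbf{A saturated virial.}}
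Let $Y\approx G\omega$ be the localized virial of one bubble. The energy
gives $Y\le Y_*-c\cR$ up to small errors, where $Y_*$ is a constant and
$\cR$ measures the deviation from a pure contraction. The projection $\Pi$
adds a term to the virial identity. After a time average, a residue
computation shows that this term exactly cancels $I$. Hence $Y$ is almost
nonincreasing, and the equality $Y\approx Y_*$ propagates backward in time.

\paragraph{\textbf{The limit.}}
We start from bubbles of size $\ell\to0$ with $Y\approx Y_*$ and solve
backward. Brouwer's theorem selects their momentum so that they expand to a
fixed size. A weak limit gives the solution.

\section{Ground states and their dipole moment}\label{sec:ground}

The scaling $(U,n,v)\mapsto(kU,k^2n,k^3v)(k^2t,kx)$ multiplies $c_0$ by $k$
and $E$ by $k^2$, so we set $c_0=1$. If $m_1=0$, the component $\psi$ is
omitted throughout. We write $\ip fg=\int\bar f\cdot g$ and
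$\jb y=(1+|y|^2)^{1/2}$.

For $0\le V\in L^2$ with $V\ne0$, let $-\mu_1(V)$ and $-\mu_2(V)$ be the
bottoms of the spectra of the form $\int|\nabla f|_a^2-V|f|^2$ on scalar
functions and on curl-free fields. Both $\mu_j(V)$ are positive. Indeed, if
$\phi$ is a logarithmic cutoff, then $\phi$ and $\nabla(x_1\phi)$ are
constant on a large ball and have arbitrarily small Dirichlet integral.
Thus the $-\mu_j(V)$ are isolated eigenvalues. They are locally Lipschitz
in $V\in L^2$. The identity
\begin{equation}\label{eq:square}
 \int\bigl(|\nabla U|_a^2-V|U|^2\bigr)+\tfrac12\norm V_2^2
 =W(U)+\tfrac12\bigl\lVert V-|U|^2\bigr\rVert_2^2
\end{equation}
shows that, for admissible $m$,
\begin{equation}\label{eq:eigen}
 m_1\mu_1(V)+m_2\mu_2(V)\le\tfrac12\norm V_2^2 .
\end{equation}

\begin{lemma}\label{lem:ground}
Let $m$ be admissible.

\textup{(i)} If $0\ne U\in\cX$ has masses at most $m$ and $W(U)=0$, then $U$
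is a ground state. Its components are lowest eigenfunctions for $V=|U|^2$,
and each is real up to a constant phase.

\textup{(ii)} Let $U_k\in\cX$ have masses at most $m+o(1)$, with
$\norm{\nabla U_k}_2\simeq1$ and $W(U_k)\le o(1)$. After translations, a
subsequence converges in $H^1$ to a ground state.
\end{lemma}

\begin{proof}
(i) Take $V=|U|^2$. On fields with masses at most $m$, the left side of
\eqref{eq:square} is nonnegative, and it vanishes at $U$. Its minimizers
are the pairs of lowest eigenfunctions with masses exactly $m$. So $U$ is
such a pair, and by \eqref{eq:square} every such pair has density $V$.
Hence all normalized lowest eigenfunctions of one component have the same
modulus.

If $f,g$ were two real orthonormal ones, we would have $|f|=|g|$ and
$f\cdot g=0$. In the scalar case this forces $f=0$. In the curl-free case,
$g=\pm f^\perp$ at almost every point. Gradients of $H^1$ functions agree
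almost everywhere on a coincidence set, so $\diver f=\pm\curl g=0$, and
again $f=0$. Thus both eigenspaces are spanned by one real function.

(ii) The norms $\norm{U_k}_4$ are bounded below. After translations, a
subsequence therefore has a weak limit $U\ne0$ \cite{Lions}. Put
$R_k=U_k-U$. The masses split, and the Brezis--Lieb lemma gives
$W(U_k)=W(U)+W(R_k)+o(1)$. Admissibility gives $W(U)\ge0$ and
$W(R_k)\ge-o(1)$, so $W(U)=0$ and $W(R_k)\to0$. By (i), $U$ has masses $m$.
Then $R_k\to0$ in $L^2$, hence in $L^4$, and hence in $H^1$.
\end{proof}

Let $Q>0$ be the radial solution of $-\Delta Q+Q=Q^3$, and put
$M_Q=\norm Q_2^2$. Weinstein's inequality \cite{Weinstein}, applied to $|U|$
after an area-preserving change of variables, reads
\begin{equation}\label{eq:GN}
 W(U)\ge\bigl(1-\norm U_2^2/M_Q\bigr)\int|\nabla U|_a^2 .
\end{equation}
A Gaussian trial function gives $M_Q\le4\pi$.

\begin{lemma}\label{lem:dipole}
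There is an admissible pair having a ground state with $p\ne0$ in each of
the following cases: $a=1$ and $m_2$ is any sufficiently small number; $a$
is sufficiently large and $m_1=0$.
\end{lemma}

\begin{proof}
In the first case let $m_1$ be maximal for the given $m_2$. In the second
let $m_2$ be maximal. A slightly larger pair contains a field with $W<0$,
so scaling and Lemma~\ref{lem:ground} give a real ground state.

We use the following consequence of the compactness of optimizers for
\eqref{eq:GN}. If real vector-valued functions $U_k$ satisfy
$\norm{U_k}_2^2\to M_Q$ and
$\norm{\nabla U_k}_2^2=\frac12\norm{U_k}_4^4=M_Q$, then after translations
a subsequence converges in $L^2\cap L^4$ to $Qe$ for a unit vector $e$.
Indeed $|U_k|\to Q$, and the limit $U$ has
$\norm{\nabla U}_2\le\norm{\nabla|U|}_2$, so its direction is constant.

Let $m_1=0$ and $a\to\infty$. In the variables given by
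$x=(a^{1/2}y_1,a^{-1/2}y_2)$, the operator $\Delta_a$ becomes $\Delta$, and
the symbol of $\Pi$ becomes the projection onto $(\xi_1/a,\xi_2)$. Thus
$\Pi(tQe_2)\to tQe_2$ in $H^1$, and for $t>1$ this field eventually has
$W<0$. Hence $m_2\to M_Q$, and suitably scaled ground states have
$p\to e\int Q^3\ne0$ along a subsequence.

Now let $a=1$ and $m_2\to0$. Then $M_Q-m_2\le m_1\le M_Q$, so we may assume
$|U|^2\to Q^2$ in $L^2$. The eigenfunctions $u/\sqrt{m_2}$ are bounded in
$H^1$. A weak limit $f$ is a nonzero eigenfunction for the potential $Q^2$,
with $\norm{\nabla f}_2^2<\int Q^2|f|^2$, and
$p/\sqrt{m_2}\to\int Q^2f$. It therefore suffices to prove that
\begin{equation}\label{eq:bargmann}
 \int Q^2|g|^2\le\norm{\nabla g}_2^2
 \qquad\text{if } g\in H^1(\R^2),\ \int Q^2g=0 .
\end{equation}
We follow Bargmann's method and treat the angular modes separately. A mode
$g(r)e^{ik\vartheta}$ with $k\ne0$ satisfies
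$\sup|g|^2\le\frac12\int_0^\infty(|g'|^2+k^2|g|^2/r^2)r\dd r$. This gives
\eqref{eq:bargmann} for that mode, with constant $M_Q/(4\pi)\le1$.

For the radial mode, $\int Q^2|g|^2\le\int Q^2|g-g(1)|^2$. Apply
Cauchy--Schwarz to $g(r)-g(1)$, separately for $r<1$ and $r>1$. It remains
to check that $\frac1{2\pi}\int Q^2|\log r|\le1$ on each of these regions.
Since $\norm Q_4^4=2M_Q$ and $\int_{r<1}\log^2r=\pi/2$, the inner integral
is at most $(M_Q/4\pi)^{1/2}\le1$.

For the outer one, recall that $-\Delta+1-3Q^2$ is nonnegative on functions
odd in $x_j$, because it annihilates $\partial_jQ$ and $Q'<0$. Testing it on
$x_jQ$ gives $\int r^2Q^4\le M_Q$. Testing the equation of $Q$ with $r^2Q$
then gives $\int r^2(|\nabla Q|^2+Q^2)\le3M_Q$. Also
$\int r^2|\nabla Q|^2\ge M_Q$, since $M_Q=-\int Q\,x\cdot\nabla Q$. Thus
$\int r^2Q^2\le8\pi$. As $\log r\le r^2/(2e)$, the outer integral is at most
$2/e<1$.
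\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:dipole}. From here
on we fix $m$ as in that theorem, put $M=m_1+m_2$, and denote the set of
ground states by $\cG$.

For $\mu=(\mu_1,\mu_2)$ in a compact subset of $(0,\infty)^2$, put
\[
 K=(\mu_1-\Delta_a)^{-1}\oplus\Pi(\mu_2-\Delta_a)^{-1},\qquad
 \norm U_\mu^2=\int|\nabla U|_a^2+\mu_1|\psi|^2+\mu_2|u|^2 .
\]
Then $K$ maps $L^{4/3}$ to $\cX$, and $\ip{KF}U_\mu=\ip FU$ for $U\in\cX$.
Away from the origin, the kernel of $\Pi$ is
\[
 \cD(y)=\frac{\mathrm{Id}-2\,y\otimes y/|y|^2}{2\pi|y|^2}.
\]
The symbol of $K-0\oplus\mu_2^{-1}\Pi$ is smooth in the first block and
vanishes to second order at $\xi=0$ in the second. A dyadic decomposition
gives
\begin{equation}\label{eq:kernel}
\begin{gathered}
 |K(y)|\lesssim\frac{1+\log_+|y|^{-1}}{\jb y^2},\qquad
 |\nabla K(y)|\lesssim\frac1{|y|\jb y^2},\\
 K(y)=0\oplus\mu_2^{-1}\cD(y)+O(|y|^{-4})\qquad(|y|\ge1).
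\end{gathered}
\end{equation}

\begin{lemma}\label{lem:tail}
Suppose that $U=K(|U|^2U)+w$ is bounded in $\cX$ and sufficiently small in
$L^2\cap L^4$ outside $B_R(0)\cup B_R(-d)$. Then, uniformly in $d\in\R^2$,
\[
 U=A+B,\qquad |A|\lesssim_R\varpi:=\jb y^{-2}+\jb{y+d}^{-2},\qquad
 \norm B_{H^1}\lesssim\norm w_{H^1}.
\]
\end{lemma}

\begin{proof}
Write $|U|^2=V_0+V_1$, where $V_0$ is the restriction to the two balls. By
\eqref{eq:kernel}, $|K(V_0U)|\lesssim_R\varpi$. The operator $T=KV_1$ has
norm $O(\norm{V_1}_1+\norm{V_1}_2)$ on $H^1$. It has the same bound on
$\varpi L^\infty$, because $\jb{y-z}^{-2}\jb z^{-2}\lesssim\jb y^{-2}$. Take
$A=(1-T)^{-1}K(V_0U)$ and $B=(1-T)^{-1}w$.
\end{proof}

A ground state $U_*$, with $\rho_*=|U_*|^2$, solves $U_*=K(\rho_*U_*)$ for
$\mu=\mu(\rho_*)$. Hence, uniformly on compact subsets of $\cG$,
\begin{equation}\label{eq:decay}
 |U_*|\lesssim\jb y^{-2},\qquad|\nabla U_*|\lesssim\jb y^{-3}.
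\end{equation}

We fix the scale and the center by means of the stereographic map
\[
 \Theta(y)=\frac{(2y,\,1-|y|^2)}{1+|y|^2},\qquad
 \cG_0=\Bigl\{U_*\in\cG:\int\rho_*\Theta=0\Bigr\}.
\]
By Hersch's balancing lemma \cite{Hersch}, a translation and a dilation
move any ground state into $\cG_0$. This set is compact. Indeed,
Lemma~\ref{lem:ground} gives compactness modulo these symmetries, and if
the scale or the center degenerated, then $\int\rho_*\Theta$ would tend to
a vector of length $M$. Direct differentiation gives, on $\cG_0$,
\begin{equation}\label{eq:jacobian}
 \int\rho_*\,(\sigma y+h)\cdot\nabla\Theta
 =\Bigl(\int\rho_*(\mathrm{Id}-\Theta\otimes\Theta)\Bigr)(h,-\sigma),
 \qquad(h,\sigma)\in\R^2\times\R,
\end{equation}
and this matrix is positive definite. Let $\cK$ be a closed neighborhood of
$\cG_0$ in $\cG$, so small that it is compact and that the left side of
\eqref{eq:jacobian} is an invertible map of $(h,\sigma)$ on all of $\cK$.

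The next lemma is the usual Lyapunov--Schmidt consequence of the
\L ojasiewicz inequality; compare \cite{Simon}.

\begin{lemma}\label{lem:loj}
There is $\gamma\in(0,1]$ such that, for $U\in\cX$ near $\cG_0$,
\[
 \dist_{H^1}(U,\cK)\lesssim
 \bigl(|W(U)|+|\norm\psi_2^2-m_1|+|\norm u_2^2-m_2|\bigr)^\gamma .
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near one $U_*\in\cG_0$. Let $f(U)$ be the
value of $W$ after the components of $U$ have been normalized to the masses
$m$. Then $f$ is real analytic and nonnegative. Its Hessian at $U_*$ is
$2\norm\cdot_\mu^2$ plus a compact form. It is therefore coercive on the
orthogonal complement of its finite-dimensional kernel.

Write $U=U_*+z+z'$, with $z$ in the kernel and $z'$ in the complement. The
implicit function theorem gives an analytic map $h$ such that
\[
 f(U)\ge f_0(z)+c\norm{z'-h(z)}_{H^1}^2,\qquad f_0(z)=f(U_*+z+h(z))\ge0 .
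\]
The finite-dimensional inequality
$\dist(z,f_0^{-1}(0))\lesssim f_0(z)^{\gamma}$ of \L ojasiewicz \cite{Loj}
bounds the distance from $U$ to $f^{-1}(0)$. Normalizing the masses gives
the claim.
\end{proof}

\section{The energy of two bubbles}\label{sec:energy}

For $U_*\in\cG$ and $x_0\ne0$, define the interaction energy and the inertia
\[
 I(U_*)=-\frac2{\mu_2(\rho_*)}\,\bar p\cdot\cD(2x_0)p,\qquad
 G(U_*)=\min_{b\in\R^2}\norm{\Pi((y-b)\rho_*)}_2^2 .
\]
Both are invariant under translations and dilations of $U_*$, and
continuous on $\cK$. Let $b$ be the minimizer and $\zeta=\Pi((y-b)\rho_*)$.
Then $\int\rho_*\zeta=0$. Pairing $\zeta$ with $\nabla e^{-|y-b|^2}$ shows
that $G>0$. By \eqref{eq:decay}, $\norm\zeta_{L^2(|y|>R)}\lesssim R^{-1}$,
and the same bound holds for $\Pi(\rho_*e_j)$.

Take a real ground state with $p\ne0$, and take $x_0\perp p$. Then
$I=-|p|^2/(4\pi\mu_2|x_0|^2)$. We fix $x_0$ so small that this is less than
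$E_0$. We can then define
\begin{equation}\label{eq:Ystar}
 Y_*=\max_{\cG_0}\bigl(G\,(E_0-I)_+\bigr)^{1/2}>0,\qquad
 c_1=\frac{\min_{\cK}G}{2Y_*}.
\end{equation}

We consider states with $U,n$ even, $v$ odd, and masses $2m$. The flow
preserves this class. Given $\lambda>0$ and $X\in\R^2$, put
\[
 x=X+\lambda y,\qquad \hat U(y)=\lambda U(x),\qquad\hat v(y)=\lambda v(x),
 \qquad d=2X/\lambda .
\]
For a function $f$ of $y$, write $f^-(y)=f(-y-d)$, so that $\hat U^-=\hat U$.
We say that the state is \emph{in the tube} with parameters $(\lambda,X)$ if
\begin{equation}\label{eq:tube}
\begin{gathered}
 E\le0,\qquad\lambda\le\lambda_0,\qquad|X-x_0|\le R_0\lambda,\\
 \min_{U^0\in\cG_0}\norm{\hat U-U^0-(U^0)^-}_{H^1}\le\delta .
\end{gathered}
\end{equation}
Here $\delta$ is small, $R_0$ is fixed in Section~\ref{sec:growup}, and
$\lambda_0$ is chosen last. Implicit constants never depend on $\lambda_0$.
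Let $\Omega$ be the half-plane $\{y:x\cdot X>0\}$, on which $|y+d|\ge|y|$.
Define
\[
 V=|\hat U|^2\mathbf 1_\Omega,\qquad\mu=\mu(V),\qquad F=V\hat U,\qquad
 \hat p=\int V\hat u,\qquad w=\hat U-KF-KF^- .
\]

\begin{proposition}\label{prop:static}
For a state in the tube,
\begin{equation}\label{eq:small}
 \norm w_{H^1}\lesssim\lambda,\qquad\norm N_2+\norm v_2\lesssim1,
\end{equation}
and there is $U_*\in\cK$ such that
\begin{gather}
 \norm{\hat U-U_*-U_*^-}_{H^1}+|\mu-\mu(\rho_*)|+|\hat p-p|
 \lesssim\lambda^\gamma,\label{eq:close}\\
 W(U)\ge I(U_*)+\lambda^{-2}\norm w_\mu^2-C\lambda^\gamma.\label{eq:Wlower}
\end{gather}
Moreover, $\hat U=A+B$ with $|A|\lesssim\jb y^{-2}$ on $\Omega$ and
$\norm B_{H^1}\lesssim\lambda$.
\end{proposition}

\begin{proof}
We have $F+F^-=|\hat U|^2\hat U$ and $\int|\hat U|^4=2\norm V_2^2$.
Expanding $\norm w_\mu^2$ and using the values of the masses gives the exact
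identity
\begin{equation}\label{eq:dual}
\begin{split}
 W(\hat U)={}&\norm w_\mu^2+2\bigl(\norm V_2^2-\ip F{KF}\bigr)\\
 &+2\bigl(\tfrac12\norm V_2^2-m_1\mu_1-m_2\mu_2\bigr)-2\re\ip F{KF^-}.
\end{split}
\end{equation}
The second bracket is nonnegative by \eqref{eq:eigen}. By the definition of
$\mu(V)$, we have $\int V|f|^2\le\norm f_\mu^2$ on $\cX$. With $f=KF$ this
gives
\[
 \norm f_\mu^2=\ip{V\hat U}f\le\norm V_2\norm f_\mu,
\]
so the first bracket is also nonnegative.

By \eqref{eq:tube}, \eqref{eq:decay} and the equation of $U^0$, we have
$\norm w_{H^1}\lesssim\delta+\lambda$. Lemma~\ref{lem:tail} applies and gives
\begin{equation}\label{eq:F}
 |F|\lesssim\jb y^{-6}+|B|^3,\qquad\norm B_{H^1}\lesssim\norm w_{H^1}.
\end{equation}
In particular $\norm{KF}_\infty\lesssim\norm F_2\lesssim1$. The part of $F$
in $|y|>|d|/4$ has $L^1$ norm $O(\lambda^4+\norm w_{H^1}^3)$, and
\[
 \int_{|y|\le|d|/4}\jb y|F|\lesssim1+\lambda^{-1}\norm w_{H^1}^3 .
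\]
For $|y|,|z+d|\le|d|/4$, the bounds \eqref{eq:kernel} give
\[
 K(y-z)=0\oplus\mu_2^{-1}\cD(d)+O\bigl(\lambda^3(\jb y+\jb{z+d})\bigr).
\]
Therefore
\begin{equation}\label{eq:inter}
 \ip F{KF^-}=\lambda^2\mu_2^{-1}\,\overline{\hat p}\cdot\cD(2X)\hat p
 +O\bigl(\lambda^3+\norm w_{H^1}^3\bigr).
\end{equation}
Insert \eqref{eq:dual} and \eqref{eq:inter} into \eqref{eq:energy}, using
$W(\hat U)=\lambda^2W(U)$ and $E\le0$. We obtain
\[
 \norm w_\mu^2+\tfrac12\lambda^2\bigl(\norm N_2^2+\norm v_2^2\bigr)
 \lesssim\lambda^2+\norm w_{H^1}^3 .
\]
For small $\delta$ and $\lambda_0$, this proves \eqref{eq:small} and the
bound on $B$. It also gives $W(\hat U)=O(\lambda^2)$.

Split $F$ at the radius $R/2$ and use \eqref{eq:kernel} and \eqref{eq:F}.
For $2\le R\lesssim\lambda^{-1}$ this gives
\begin{equation}\label{eq:KF}
 \norm{KF}_{L^2\cap L^4(|y|>R)}\lesssim R^{-1},\qquad
 \norm{\nabla KF}_{L^2(|y|>R)}\lesssim R^{-2}.
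\end{equation}
Thus $KF$ is $O(\lambda)$ in $H^1$ outside $\Omega$, and equals
$\hat U+O(\lambda)$ in $H^1(\Omega)$. By symmetry, $KF$ has masses
$m+O(\lambda)$ and $W(KF)=O(\lambda)$. It is within $O(\delta+\lambda)$ of
$\cG_0$. Lemma~\ref{lem:loj} gives $U_*\in\cK$ with
$\norm{KF-U_*}_{H^1}\lesssim\lambda^\gamma$, and \eqref{eq:close} follows.
Finally, \eqref{eq:dual} and \eqref{eq:inter} give \eqref{eq:Wlower}.
\end{proof}

In what follows, $G$, $I$, $b$ and $\zeta$ are evaluated at this $U_*$.
Define the odd gradient field $\tilde\zeta(x)=\lambda^{-1}(\zeta-\zeta^-)(y)$,
and decompose
\[
 v=\omega\tilde\zeta+v^\perp,\qquad\ip{v^\perp}{\tilde\zeta}=0 .
\]
The tail bound for $\zeta$ and the oddness of $v$ give
\begin{equation}\label{eq:omega}
 \norm{\tilde\zeta}_2^2=2G+O(\lambda),\qquad|\omega|\lesssim1,\qquad
 \int\zeta\cdot\hat v=G\omega+O(\lambda).
\end{equation}
The deviation from a pure contraction is measured by
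\[
 \cR=\lambda^{-2}\norm w_\mu^2+\tfrac12\norm N_2^2
      +\tfrac12\norm{v^\perp}_2^2 .
\]
By \eqref{eq:Wlower}, $E\ge I+G\omega^2+\cR-C\lambda^\gamma$. Multiply this
by $G$, use \eqref{eq:Ystar}, and apply $t\le(t^2+Y_*^2)/(2Y_*)$ with
$t=G\omega$. The result is
\begin{equation}\label{eq:upper}
 G\omega\le Y_*-c_1\cR+C\bigl(\lambda^\gamma+|E-E_0|\bigr).
\end{equation}

\section{The localized virial identity}\label{sec:virial}

Write $\rho=|U|^2$ and $(a_1,a_2)=(a,a^{-1})$. For a real vector field
$Z\in C_c^\infty$, define
\[
 \mathcal P_Z=\im\int\bar U\cdot(Z\cdot\nabla U)+\int nZ\cdot v,\qquad
 S_Z=(DZ)^{\mathsf T}-\tfrac12(\diver Z)\mathrm{Id}.
\]
For $u=0$ and $a=1$, the next identity is Merle's; see \cite{Merle} and
\cite[Lemma~2.1]{Liu}.

\begin{lemma}\label{lem:virial}
Along a solution, $\mathcal P_Z$ is $C^1$ and
\begin{align}
 \mathcal P_Z'={}&2\re\sum_{j,k}\int a_j\,\partial_jZ_k\,
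   \partial_j\bar U\cdot\partial_kU-\tfrac12\int(\Delta_a\diver Z)\rho
   +\tfrac12\int(\diver Z)(N^2-\rho^2)\notag\\
 &+\int v\cdot S_Zv+2\re\ip{(1-\Pi)(nu)}{S_Zu}.\label{eq:virial}
\end{align}
\end{lemma}

\begin{proof}
By continuous dependence we may assume that the solution is smooth. Put
$g=(1-\Pi)(nu)$, so that $i\partial_tu+\Delta_au=nu-g$. Without $g$, the
usual integrations by parts give the first four terms. The field $g$ adds
$-2\re\ip g{Z\cdot\nabla u+\frac12(\diver Z)u}$. Since $u$ is curl-free,
$Z\cdot\nabla u=\nabla(Z\cdot u)-(DZ)^{\mathsf T}u$. As $g$ is orthogonal to
gradients, this is the last term.
\end{proof}

Fix $r_1\le\min(c_1,|x_0|)/2$ and a small $\varepsilon>0$. Choose $r<r_1$
and a smooth cutoff $\eta$, radial about $x_0$, such that $0\le\eta\le1$ and
\[
 \eta=1\ \text{on }B_r(x_0),\qquad\eta=0\ \text{outside }B_{r_1}(x_0),
 \qquad|x-x_0||\nabla\eta|\le\varepsilon .
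\]
The virial and the momentum of the bubble at $x_0$ are
\[
 Y=-\mathcal P_Z\quad\text{with }Z=(x-x_0)\eta,\qquad
 P=(\mathcal P_{\eta e_1},\mathcal P_{\eta e_2}).
\]
Put $\theta=\gamma/2$. Implicit constants may now depend on $\varepsilon$
and $R_0$.

Let $\cA=\{r\le|x-x_0|\le r_1\}$, and let $\cO$ be the complement of the two
balls $B_{r/2}(\pm x_0)$. For a state in the tube, \eqref{eq:small} and
\eqref{eq:KF} give
\begin{equation}\label{eq:outer}
\begin{gathered}
 \norm U_{L^2(\cO)}+\norm U_{L^4(\cO)}^2+\norm{\tilde\zeta}_{L^2(\cO)}
 \lesssim\lambda,\qquad\norm n_{L^2(\cO)}\lesssim1,\\
 \int_\cO|\nabla U|_a^2\le\lambda^{-2}\norm w_\mu^2+C\lambda .
\end{gathered}
\end{equation}
From $n=N-\rho$ and \eqref{eq:F} we also obtain
\begin{equation}\label{eq:source}
 f:=\int_{B_{r/2}(x_0)}nu=-\lambda^{-1}\hat p+O(1),\qquad
 \int_{B_{r/2}(x_0)}|x-x_0||nu|\lesssim1,
\end{equation}
and $\int|nu|\lesssim\lambda^{-1}$.

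\begin{lemma}\label{lem:Y}
In the tube,
$|Y-G\omega|\le\frac12c_1\cR+C\lambda^\theta+C\lambda|P|$.
\end{lemma}

\begin{proof}
Let $\hat\eta(y)=\eta(x)$ and $y_0=(X-x_0)/\lambda$. The function $\hat\eta$
is supported in $\Omega$, where $|y|\lesssim\lambda^{-1}$ on its support.
Use \eqref{eq:close} for $|y|\le\lambda^{-\gamma/3}$, and the decomposition
$\hat U=A+B$ elsewhere. This gives
\[
 \bigl\lVert\jb y(\hat\eta|\hat U|^2-\rho_*)\bigr\rVert_2\lesssim\lambda^\theta,
 \qquad\norm{\jb y\hat\eta\hat U}_2^2\lesssim|\log\lambda| .
\]
By Lemma~\ref{lem:ground}, $\im(\bar U_*\cdot\nabla U_*)=0$. Together with
\eqref{eq:decay} and \eqref{eq:close}, this shows that the Schr\"odinger
parts of $Y$ and of $\lambda P$ are $O(\lambda^\theta)$. Hence
\begin{align*}
 \lambda P&=-\int\rho_*\hat v+O(\lambda^\theta),\\
 Y&=\int\rho_*(y+y_0)\cdot\hat v-\int NZ\cdot v+O(\lambda^\theta).
\end{align*}
Since $\hat v$ is a gradient, the first integral in $Y$ equals
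$\int\zeta\cdot\hat v+(b+y_0)\cdot\int\rho_*\hat v$. By \eqref{eq:omega},
this is $G\omega+O(\lambda^\theta+\lambda|P|)$.

For the second integral, splitting at $|x-x_0|=\lambda^{1/2}$ gives
$\norm{Z\cdot\tilde\zeta}_2\lesssim\lambda^{1/2}$. Finally,
$|\int NZ\cdot v^\perp|\le r_1\cR\le\frac12c_1\cR$.
\end{proof}

The last term of \eqref{eq:virial} contains a contribution that is linear
in $w$ and of order one. It oscillates at the frequency $\lambda^{-2}$, and
we remove it by a small correction to $Y$.

\begin{lemma}\label{lem:dY}
Suppose that a solution stays in the tube on a time interval where the
values of $\lambda$ are comparable. On that interval $|P'|\lesssim1$, and
there is a $C^1$ function $J=O(\lambda^2)$ such that
\begin{equation}\label{eq:dY}
 (Y-J)'\le C_1\varepsilon\cR+C\lambda^\theta .
\end{equation}
The constant $C_1$ depends only on $a$.
\end{lemma}

\begin{proof}
\emph{The local terms.} We have $DZ=\eta\,\mathrm{Id}+O(\varepsilon)\mathbf 1_\cA$.
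The matrix $S=S_Z$ is symmetric, traceless and supported in $\cA$. Since $U$
is even, \eqref{eq:Wlower} and \eqref{eq:outer} give
\[
 \int\eta\bigl(2|\nabla U|_a^2-\rho^2\bigr)
 \ge W(U)-\int_\cO|\nabla U|_a^2\ge I-C\lambda^\theta .
\]
The term $\int\eta N^2$ has a favorable sign. By \eqref{eq:outer}, the
errors on $\cA$ are at most $C_1\varepsilon\cR+C\lambda$.

\emph{The nonlocal term.} Put
\[
 \cD_0(x)=\cD(x-x_0)+\cD(x+x_0),\qquad\alpha=\int\cD_0Su=O(\lambda).
\]
The values of $\Pi(Su)$ at $x_0$ and $-x_0$ add up to $\alpha$. This field
is $O(\lambda)$ in $C^1(B_{r/2}(\pm x_0))$ and $O(\lambda^{1/2})$ in $L^4$.
By \eqref{eq:outer}, \eqref{eq:source} and evenness,
\[
 \ip{(1-\Pi)(nu)}{Su}=\ip{nu}{Su}-\ip{nu}{\Pi(Su)}
 =-\bar f\cdot\alpha+O(\lambda).
\]
We conclude that
\begin{equation}\label{eq:dY1}
 Y'\le-I+2\re(\bar f\cdot\alpha)+C_1\varepsilon\cR+C\lambda^\theta .
\end{equation}
For the vector fields $\eta e_j$, all the local terms are supported in $\cA$
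and bounded. The nonlocal term is $O(\lambda|f|+\lambda)$ by the same
argument. Thus $|P'|\lesssim1$.

\emph{The time average.} For a fixed real smooth curl-free field $\Xi$,
\begin{equation}\label{eq:test}
 i\frac{\mathrm d}{\mathrm dt}\int u\cdot\Xi
 =\int nu\cdot\Xi-\int u\cdot\Delta_a\Xi .
\end{equation}
Taking $\Xi=\Pi(S\cD_0e_j)$ and using \eqref{eq:source} gives
\[
 i\alpha'=\Gamma f+O(1),\qquad\Gamma=\int\cD_0S\cD_0 .
\]
Next fix $\tau\simeq\lambda^{1/2}$ on the time interval, and put
\[
 \Phi_j=\Pi\bigl(2e^{-|x-x_0|^2/\tau^2}e_j\bigr),\qquad
 \beta_j=\int u\cdot\Phi_j .
\]
The angular average of the symbol of $\Pi$ is $\frac12\mathrm{Id}$, so
$\Phi_j(x_0)=e_j$. Also $|\Phi_j|\lesssim\jb{(x-x_0)/\tau}^{-2}$ and
$\norm{\nabla\Phi_j}_\infty+\norm{\Delta_a\Phi_j}_2\lesssim\tau^{-1}$. Hence
\eqref{eq:test} and \eqref{eq:source} give
\[
 i\beta'=f+O(\lambda^{-1/2}).
\]

To compute $\beta$ itself, write $\hat U=KF+KF^-+w$ and
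$\hat\Phi_j(y)=\Phi_j(x)$. The field $\hat\Phi_j$ varies on the scale
$\lambda^{-1/2}$. It satisfies $\norm{\hat\Phi_j}_2\lesssim\lambda^{-1/2}$,
and uniformly in $y$ we have $K\hat\Phi_j=\mu_2^{-1}\hat\Phi_j+O(\lambda)$.
It equals $e_j+O(\lambda^{1/2}\jb y)$, and it is $O(\lambda)$ for
$|y+d|\le|d|/4$. By \eqref{eq:small} and \eqref{eq:F},
\[
 \beta=\lambda\mu_2^{-1}\hat p+O(\lambda^{3/2}).
\]
Therefore $J=2\im(\bar\beta\cdot\alpha)$ is $O(\lambda^2)$, and
\begin{equation}\label{eq:J}
\begin{split}
 J'&=2\re(\bar f\cdot\alpha)-2\re(\bar\beta\cdot\Gamma f)+O(\lambda^{1/2})\\
 &=2\re(\bar f\cdot\alpha)+2\mu_2^{-1}\,\overline{\hat p}\cdot\Gamma\hat p
   +O(\lambda^{1/2}).
\end{split}
\end{equation}

\emph{The residue.} We claim that $\Gamma=\cD(2x_0)$. Identify $\R^2$ with
$\C$, and $x_0$ with $z_0$. The real matrices above act on $h\in\C$ by
\[
 \cD(z)h=-\frac{\bar h}{2\pi\bar z^2},\qquad Sh=(\bar\partial Z)\bar h,\qquad
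 \cD_0h=\bar k\bar h,
\]
where $k(z)=-\frac1{2\pi}\bigl((z-z_0)^{-2}+(z+z_0)^{-2}\bigr)$. Thus
$\Gamma h=\bar g\bar h$ with $g=\int_\cA k^2\,\bar\partial Z$. The function
$k$ is holomorphic on $\cA$. The field $Z$ vanishes on the outer boundary
of $\cA$ and equals $z-z_0$ on the inner one. Stokes' formula gives
\[
 g=-\pi\operatorname*{Res}_{z=z_0}\bigl(k^2(z-z_0)\bigr)
  =-\frac1{2\pi(2z_0)^2},
\]
which proves the claim.

By \eqref{eq:close}, the identity \eqref{eq:J} now reads
$J'=2\re(\bar f\cdot\alpha)-I+O(\lambda^\theta)$. Subtracting it from
\eqref{eq:dY1} gives \eqref{eq:dY}.
\end{proof}

\section{Construction of grow-up}\label{sec:growup}

We first choose differentiable parameters. Put
$\chi=\Theta+e_3=2(y,1)/(1+|y|^2)$, and impose
\begin{equation}\label{eq:gauge}
 -\int n\,\eta\,\chi\Bigl(\frac{x-X}\lambda\Bigr)\dd x=Me_3 .
\end{equation}
In the tube, the left side is $\int\rho_*\chi+O(\lambda^\theta)$. Here we use
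\eqref{eq:close}, and the fact that $N$ contributes
$O(\lambda|\log\lambda|^{1/2})$. Thus \eqref{eq:gauge} implies
$\int\rho_*\Theta=O(\lambda^\theta)$. By the compactness of $\cK$, the
distance from $U_*$ to $\cG_0$ then tends to zero with $\lambda$.

In the same way, the derivative of the left side of \eqref{eq:gauge} in the
direction $(\lambda\sigma,\lambda h)$ of $(\lambda,X)$ is minus the left
side of \eqref{eq:jacobian}, up to $O(\lambda^\theta)$. It is invertible, so
\eqref{eq:gauge} locally defines $C^1$ functions $\lambda(t)$ and $X(t)$.
Differentiate \eqref{eq:gauge} in time, using $\partial_tn=-\diver v$ and
$\int\zeta\cdot\nabla\chi=\int\rho_*(y-b)\cdot\nabla\chi$. This gives
\[
 \int\rho_*\Bigl(\Bigl(\frac{\lambda'}\lambda+\omega\Bigr)y
 +\frac{X'}\lambda-\omega b\Bigr)\cdot\nabla\Theta
 =O\Bigl(\cR^{1/2}+\lambda^\theta
 \Bigl(1+\frac{|\lambda'|+|X'|}\lambda\Bigr)\Bigr),
\]
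and therefore
\begin{equation}\label{eq:mod}
 \Bigl|\frac{\lambda'}\lambda+\omega\Bigr|
 +\Bigl|\frac{X'}\lambda-\omega b\Bigr|\lesssim\cR^{1/2}+\lambda^\theta .
\end{equation}
We now fix the constants
\[
 \omega_0=\frac{Y_*}{2\max_\cK G},\qquad\omega_1=\frac{2Y_*}{\min_\cK G},
 \qquad C_2=1+\omega_1\max_\cK|b|,\qquad R_0=1+\frac{C_2}{\omega_0},
\]
and choose $\varepsilon$ so that $16C_1\varepsilon\le c_1\theta\omega_0$.

\begin{lemma}\label{lem:data}
For small $\ell>0$ and $|\xi|\le\ell^{-1/4}$ there are data in the tube,
continuous in $\xi$, that satisfy \eqref{eq:gauge} and
\begin{gather*}
 \lambda=\ell+O(\ell^2),\qquad X=x_0+O(\ell^2),\qquad P=\xi,\\
 E=E_0+O(\ell^{3/4}),\qquad Y=Y_*+O(\ell^\theta).
\end{gather*}
\end{lemma}

\begin{proof}
Let $U_*\in\cG_0$ be a real maximizer in \eqref{eq:Ystar}, and let
$\mu=\mu(\rho_*)$. We work in the variable $y=(x-x_0)/\ell$. Obtain $\hat U$
from $U_*+U_*^-$ by normalizing the two masses to $2m$. By
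\eqref{eq:decay}, the normalizing factors are $1+O(\ell^2|\log\ell|)$.

The functional $L(U)=\norm U_\mu^2-\frac12\int|U|^4$ has the critical points
$U_*$ and $U_*^-$, at which it equals $m_1\mu_1+m_2\mu_2$. Its differential
at $U_*+U_*^-$ is $O(\ell^2)$, so the normalization changes $L$ by
$O(\ell^3)$. With $F_*=\rho_*U_*$, expansion gives
\[
 L(U_*+U_*^-)=2L(U_*)-2\ip{F_*}{KF_*^-}+O(\ell^4).
\]
The computation \eqref{eq:inter} applies to $F_*$. Hence
$W(U)=I(U_*)+O(\ell)$.

Set $n=-\rho$ and $\hat v=v_*-v_*^-$, where
\[
 v_*=(Y_*/G)\,\zeta+\Pi(\rho_*\kappa),\qquad\kappa\in\R^2 .
\]
Since $U$ is real and $\int\rho_*\zeta=0$, the momentum is an affine
function of $\kappa$ with
\[
 \ell P=-\int\rho_*\Pi(\rho_*\kappa)+O\bigl(\ell(1+|\kappa|)\bigr).
\]
The linear map on the right is invertible. So $P=\xi$ for a unique
$\kappa=O(\ell^{3/4})$, which is continuous in $\xi$. Then
$E=I+Y_*^2/G+O(\ell^{3/4})=E_0+O(\ell^{3/4})$. As in Lemma~\ref{lem:Y},
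$Y=\int\zeta\cdot\hat v+O(\ell^\theta)=Y_*+O(\ell^\theta)$. Finally,
\eqref{eq:gauge} holds at $(\ell,x_0)$ up to an error $O(\ell)$. The
implicit function theorem gives $(\lambda,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dipole}]
\emph{The backward evolution.} Solve \eqref{eq:Z} for $t\le0$ with the data
of Lemma~\ref{lem:data}, and put $D=\lambda(1+|P|^2)$. For small $\ell$ we
have $D(0)<\lambda_0/4$. Consider the maximal interval, ending at $t=0$, on
which the solution is in the tube, satisfies \eqref{eq:gauge}, and obeys
\begin{equation}\label{eq:boot}
 \lambda\ge\ell/2,\qquad Y\ge Y_*-\lambda^{\theta/2},\qquad D\le\lambda_0 .
\end{equation}
On this interval, $|E-E_0|+\lambda|P|\lesssim\lambda^\theta$. Hence
\eqref{eq:upper} and Lemma~\ref{lem:Y} give
\begin{equation}\label{eq:R}
 \cR\le\frac2{c_1}\lambda^{\theta/2}+C\lambda^\theta,\qquad
 G\omega=Y_*+O(\lambda^{\theta/2}).
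\end{equation}
For small $\lambda_0$, it follows from \eqref{eq:mod} that
\begin{equation}\label{eq:rate}
 \omega_0\le-\lambda'/\lambda\le\omega_1,\qquad|X'|\le C_2\lambda .
\end{equation}

Thus $\lambda$ increases exponentially in backward time. In particular,
$\lambda>\ell/2$ and $|X-x_0|\le C_2\lambda/\omega_0+O(\ell^2)<R_0\lambda$.
By \eqref{eq:close} and the consequence of \eqref{eq:gauge} noted above, the
distance in \eqref{eq:tube} is at most $\delta/2$.

Next integrate \eqref{eq:dY} over consecutive intervals of length at most
one, and use \eqref{eq:R} and \eqref{eq:rate}. The error terms form a
geometric series, and we get
\[
 Y_*-Y(t)\le\frac{4C_1\varepsilon}{c_1\theta\omega_0}\lambda(t)^{\theta/2}
 +C\lambda(t)^\theta\le\tfrac12\lambda(t)^{\theta/2}.
\]
The norm of the solution is $O(\ell^{-1})$, so it cannot blow up on the
interval. The interval therefore ends only when $D=\lambda_0$. By
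\eqref{eq:rate}, this happens at a time $t_*$ with $|t_*|\lesssim|\log\ell|$.

\emph{The choice of the momentum.} Let $h:[0,\infty)\to[0,1]$ be continuous,
equal to $1$ on $[0,\lambda_0/4]$, and equal to $0$ on
$[\lambda_0/2,\infty)$. Define
\[
 \Psi(\xi)=\int_{t_*}^0h\Bigl(\max_{[t,0]}D\Bigr)P'(t)\dd t .
\]
The integrand vanishes well before the backward solution reaches
$D=\lambda_0$. Hence $\Psi$ is continuous, by continuous dependence and
\eqref{eq:virial}. By Lemma~\ref{lem:dY},
$|\Psi|\lesssim|\log\ell|\ll\ell^{-1/4}$. Brouwer's theorem gives $\xi$ with
$\Psi(\xi)=\xi=P(0)$.

For this $\xi$, let $t_1$ and $t_2<t_1$ be the first backward times at which
$D$ equals $\lambda_0/4$ and $\lambda_0/2$. Then
\[
 P(t_1)=\Psi(\xi)-\int_{t_1}^0P'\dd t
 =\int_{t_2}^{t_1}h\Bigl(\max_{[t,0]}D\Bigr)P'\dd t=O(t_1-t_2).
\]
On the other hand, \eqref{eq:rate} and $|P'|\lesssim1$ give
\[
 2=\frac{D(t_2)}{D(t_1)}\gtrsim
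 \frac{e^{\omega_0(t_1-t_2)}}{(1+t_1-t_2)^2}.
\]
Thus $t_1-t_2\lesssim1$ and $|P(t_1)|\lesssim1$. We conclude that
$\lambda(t_1)\gtrsim\lambda_0$, uniformly in $\ell$. By \eqref{eq:rate},
$|t_1|\to\infty$ as $\ell\to0$.

\emph{The limit.} Translate time so that $t_1$ becomes $0$. We obtain
solutions on intervals $[0,T_\ell]$, with $T_\ell\to\infty$, that satisfy
\eqref{eq:small}, \eqref{eq:close} and
\begin{equation}\label{eq:final}
 c\lambda_0e^{-\omega_1t}\le\lambda(t)\le\lambda_0e^{-\omega_0t},\qquad
 |X(t)-x_0|\le R_0\lambda(t).
\end{equation}
They are bounded in the energy space on each compact time interval, and
hence locally in time in the spaces of the local theory. Along a
subsequence, the parameters converge locally uniformly and the solutions
converge weakly at each time. By Rellich's theorem the limit solves
\eqref{eq:Z}. It lies in the uniqueness class, so it is a solution in
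$C([0,\infty);\cX\times L^2\times L^2)$.

Since $\cK$ is compact, the limit satisfies \eqref{eq:final} and, at each
time, $\norm{\hat U-U_*-U_*^-}_{H^1}\lesssim\lambda^\gamma$ for some
$U_*\in\cK$. This gives $\norm{\nabla U(t)}_2\simeq\lambda(t)^{-1}$ and
\eqref{eq:growth}. Letting $t\to\infty$ shows that its masses are $2m$.

It remains to bound its energy. At $t=0$, write the approximating fields as
$U+R_\ell$ with $R_\ell\rightharpoonup0$. By \eqref{eq:close},
$\limsup\norm{R_\ell}_2\lesssim\lambda_0^\gamma$, so $W(R_\ell)\ge0$ by
\eqref{eq:GN}. The Brezis--Lieb lemma shows that $W(U)$ is at most the lower
limit of $W(U+R_\ell)$. The other two terms in \eqref{eq:energy} are weakly
lower semicontinuous. Hence $E\le E_0$.
\end{proof}

\end{document}
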